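\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=magenta]{hyperref}

\newcommand{\eps}{\varepsilon}
\newcommand{\opt}{\mathsf{opt}}
\newcommand{\profit}{\mathsf{profit}}
\newcommand{\bad}{\mathsf{bad}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{fact}{Fact}
\newtheorem{claim}{Claim}

\title{The Cut LP for Forest Augmentation\\ Has Integrality Gap Below 2}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The forest augmentation problem (FAP) asks for the fewest links whose addition makes a given forest $2$-edge-connected. It is equivalent to the $2$-edge-connected spanning subgraph problem with weights in $\{0,1\}$. We prove that its standard relaxation, the Cut LP, has integrality gap at most $2-\eps$ for an absolute constant $\eps>0$. Bounds below $2$ were known when the forest is a spanning tree or a matching. The proof has two parts. A contraction argument shows that if the gap is close to $2$, then almost all LP value sits on links between leaves and isolated vertices. For such solutions, two successive decompositions into cycles yield subgraphs whose contraction saves more than they cost.
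\end{abstract}

\section{Introduction}

An instance of the \texttt{Forest Augmentation Problem (FAP)} is a $2$-edge-connected multigraph $G=(V,F\cup L)$ whose edges are split into a forest $F$ and a set $L$ of \emph{links}. We seek a smallest set $J\subseteq L$ for which $(V,F\cup J)$ is $2$-edge-connected, and we denote its size by $\opt$. After contracting cycles of zero-weight edges, every instance of the $2$-edge-connected spanning subgraph problem ($2$-ECSS) with weights in $\{0,1\}$ has this form. The standard relaxation is the \emph{Cut LP}
\[
\min\bigl\{\,x(L)\ :\ x\in[0,1]^L,\ \ x(\delta(S))+d_F(S)\ge 2\ \text{ for all }\emptyset\ne S\subsetneq V\,\bigr\},
\]
where $\delta(S)$ is the set of links leaving $S$ and $d_F(S)$ is the number of forest edges leaving $S$. Its integrality gap is at most $2$~\cite{Jain} and at least $\frac32$~\cite{CKKK}.

The upper bound has been improved at two extremes. If $F$ is a spanning tree, we have the \texttt{Tree Augmentation Problem (TAP)}, for which Nutov~\cite{Nutov} proved the bound $\frac{28}{15}$. If $F$ is a matching, we have the \texttt{Matching Augmentation Problem (MAP)}. Here Bamas, Drygala, and Svensson~\cite{BDS} proved a bound below $2$, which Alimi and M\"omke~\cite{AM} recently lowered to $\frac{59}{33}$. Garg, Hommelsheim, and Megow~\cite{GHM}, who gave a $\frac{13}{8}$-approximation for \texttt{MAP}, proposed the study of these two extremes as a route to \texttt{FAP}. For general forests, the better-than-$2$ approximations of~\cite{GJT,Hom} are measured against the integral optimum. To our knowledge, no bound below $2$ was known for the Cut LP, even when $F$ consists of paths.

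\medskip\noindent
\textbf{Our result.}
We obtain such a bound for all forests.

\begin{theorem}\label{thm:main}
There is an absolute constant $\eps>0$ such that, for every \texttt{FAP} instance and every feasible solution $x$ of its Cut LP, $\opt\le(2-\eps)\,x(L)$.
\end{theorem}

The result is qualitative. Our $\eps$ is extremely small, and the theorem does not improve the best approximation ratio for \texttt{FAP}. It also falls short of the corresponding statement for arbitrary weights, which our proof does not reach.

\medskip\noindent
\textbf{Further related work.}
Grandoni, Jabal Ameli, and Traub~\cite{GJT} gave a $1.9973$-approximation for \texttt{FAP}, and Hommelsheim~\cite{Hom} improved the ratio to $1.9955$. For weighted \texttt{TAP}, Cohen-Addad, Drygala, Klein, and Svensson~\cite{CDKS} achieve the ratio $1.49$ using a stronger relaxation.

Other bounds for the Cut LP of $2$-ECSS restrict either the weights or the fractional solution. If all weights are $1$, the gap is at most $\frac43$~\cite{SV}. If all weights lie in $[1,M]$, Hommelsheim and Kollenberg~\cite{HK} show that it is at most $2-\frac1{5M+3}$; their theorem excludes zero-weight edges. For arbitrary weights, Azevedo~\cite{Aze} rounds half-integral solutions within the factor $\frac53$. Fu, Klein, and Koh~\cite{FKK} beat the factor $2$ when all LP values are at most a constant less than $\frac34$.

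\medskip\noindent
\textbf{Organization of the rest of the paper.}
Section~\ref{sec:overview} fixes notation, lists the known results we use, and outlines the argument. Sections~\ref{sec:pre} and~\ref{sec:gadgets} each derive one inequality from a pair of lemmas, and Section~\ref{sec:proof} combines these into Theorem~\ref{thm:main}. Section~\ref{sec:conclusion} discusses the limits of the method. The four lemmas are proved in Appendices~\ref{app:pre}--\ref{app:gadget}.

\section{Technical overview}\label{sec:overview}

\subsection{Preliminaries}

Graphs have no loops. They may have parallel edges, and two parallel edges form a cycle. We assume $|V|\ge2$. Throughout, $x$ is a feasible solution of the Cut LP and $|x|=x(L)$. For $X\subseteq V$, we write $F[X]$ and $L[X]$ for the forest edges and the links with both ends in $X$. The \emph{trees} are the components of $(V,F)$, and $N$ is their number. The words \emph{leaf} and \emph{isolated vertex} always refer to $(V,F)$.

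The following standard observation lets us buy a link more than once.

\begin{fact}\label{fact:multi}
If $J$ is a multiset of links and $(V,F+J)$ is $2$-edge-connected, then $\opt\le|J|$.
\end{fact}

Indeed, delete one copy of a repeated link. If this creates a bridge, then the remaining copy is the only bridge. We then add another link across its cut, which exists because $G$ is $2$-edge-connected. Each such step reduces the number of repetitions.

We use three known theorems.

\begin{fact}[Edmonds; see {\cite[Chapter~53]{Sch}}]\label{fact:edmonds}
For a digraph $(V,A)$ and a vertex $r$, all vertices of the polytope
$\{y\in[0,1]^A: y(\delta^{\mathrm{in}}(R))\ge2\text{ for all }\emptyset\neq R\subseteq V\setminus\{r\}\}$
are integral.
\end{fact}

\begin{fact}[Seymour~\cite{Sey}]\label{fact:seymour}
A nonnegative vector $y$ on the edges of a multigraph is a nonnegative combination of incidence vectors of cycles if and only if $y_e\le y(D\setminus\{e\})$ for every cut $D$ and every $e\in D$. In particular, it is such a combination if $y\le1$ and every cut has value at least $2$.
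\end{fact}

\begin{fact}[Nutov~\cite{Nutov}]\label{fact:nutov}
If $F$ is a spanning tree, then $\opt\le\frac{28}{15}|x|$.
\end{fact}

\subsection{The previous bound of 2}

The factor $2$ can be obtained by the bidirection method of Khuller and Vishkin~\cite{KV}. Replace each edge by two opposite arcs, with value $1$ for a forest edge and $x_e$ for a link $e$, and apply Fact~\ref{fact:edmonds}. Every vertex $v$ then pays $x(\delta(v))$ for the link arcs that enter it, and the payments sum to $2|x|$.

If $N$ is much smaller than $|x|$, one does better by connecting the trees and applying Fact~\ref{fact:nutov}. It therefore suffices to save an amount proportional to $N$ on the bound $2|x|$. The difficulty is that a tree may have many leaves, and links may end anywhere in it. We have to save a constant per tree without losing anything inside the trees.

\subsection{Highlights of our approach}

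\paragraph*{Closed sets.}
Every leaf needs one link and every isolated vertex needs two. We repeatedly make a minimal set $2$-edge-connected and contract it, choosing a set whose leaves and isolated vertices have almost no links to the outside. This costs at most twice the LP value inside the set. Each contraction either uses up a large amount of LP value or saves a constant. So if the gap is close to $2$, there are few contractions, and nearly all of the cost comes from the original leaves and isolated vertices.

This step draws on the leaf-closed subtrees used for \texttt{TAP}~\cite{Nag,Nutov} and on the contractible subgraphs of~\cite{HVV,GHM}. Here the contractions are paid for by the LP.

\paragraph*{Profitable cycles.}
Suppose we buy a cycle and contract it before bidirecting. Its vertices no longer pay, and the contracted vertex needs at most two entering link arcs. If the cycle has $\ell$ links, whose ends are $2\ell$ distinct leaves, we save at least $2\ell-\ell-2$. Fact~\ref{fact:seymour} supplies many such cycles, but those with $\ell\le2$ save nothing. Cycles with two links are also the main obstacle in~\cite{GHM}.

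\paragraph*{A second decomposition.}
Consider the two-link cycles that join a tree to several other trees. Either two of them together give a saving, or all of them use the same leaves of that tree. In the second case, their links can be spliced into longer cycles. To find these longer cycles, we merge all two-link cycles between the same two trees into one edge and apply Fact~\ref{fact:seymour} again, this time to a graph whose nodes are the trees.

\subsection{Important definitions}

\begin{definition}[demand, terminal, slack]
The \textbf{demand} of a vertex is $h(v)=\max\{0,2-d_F(v)\}$, and $h(X)=\sum_{v\in X}h(v)$. A vertex of positive demand is a \textbf{terminal}. The \textbf{slack} of $x$ is $\sigma=2|x|-h(V)$.
\end{definition}

Since $x(\delta(v))\ge h(v)$ for all $v$, we have $\sigma\ge0$.

\begin{definition}[closed set, root]
Let $L'\subseteq L$ and $\emptyset\ne X\subseteq V$. A terminal $v\in X$ is \textbf{exposed} in $X$ if a link of $L'$ joins it to $V\setminus X$. The set $X$ is \textbf{$L'$-closed} if
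\[
b_{L'}(X):=d_F(X)+\sum_{v\text{ exposed in }X}h(v)\ \le\ 1 .
\]
The \textbf{root} of a closed set $X$ is the end in $X$ of the forest edge leaving $X$, or the exposed leaf, whichever exists. If $b_{L'}(X)=0$, any vertex of $X$ may serve as the root.
\end{definition}

The set $V$ is always closed. A singleton $\{v\}$ is closed only if $v$ is a terminal with no link in $L'$.

\begin{definition}[block, overhead, gadget]
A set $Z\subseteq L$ is \textbf{cyclic} if each of its links lies on a cycle of $F+Z$. Its \textbf{blocks} are the $2$-edge-connected components of $(V,F+Z)$ with at least two vertices, and $B(Z)$ is the set of vertices in blocks. The \textbf{overhead} $\omega(Z)$ is the number of blocks plus the number of connected components of $(V,F+Z)$ that contain a block.

A \textbf{gadget} is a pair $(Z,W)$, where $Z$ is cyclic and $W\subseteq B(Z)$ is a nonempty set of terminals, such that
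\[
\profit(Z,W):=h(W)-|Z|-\omega(Z)\ \ge\ \tfrac19\,h(W).
\]
\end{definition}

Because $F$ is a forest, every block contains a link. Hence the links of one cycle, or of two cycles with a common vertex, have overhead $2$. For the same reason, if $Z_1$ and $Z_2$ are cyclic, then every block of $Z_1\cup Z_2$ contains a block of $Z_1$ or of $Z_2$. It follows that
\begin{equation}\label{eq:subadd}
\omega(Z_1\cup Z_2)\le\omega(Z_1)+\omega(Z_2).
\end{equation}

\subsection{Proof overview}

Let $g=2|x|-\opt$. We want to show $g\ge\eps|x|$.
\begin{itemize}
\item[] Step 1: If $g$ is small compared with $|x|$, then so is $\sigma$ (Section~\ref{sec:pre}).
\item[] Step 2: If $g$ and $\sigma$ are small, then so is $N$ (Section~\ref{sec:gadgets}).
\item[] Step 3: If $N$ is small, then $g$ is large by Fact~\ref{fact:nutov} (Section~\ref{sec:proof}).
\end{itemize}

\section{Preprocessing}\label{sec:pre}

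Fix the constants
\[
t=10^5,\qquad \theta=\frac1{2t^2},\qquad \gamma=\frac12\,\theta^{\,t^2+1}.
\]
The first lemma says that a minimal closed set can be made $2$-edge-connected with one link per unit of demand. The second uses it to find a set worth contracting. Both are proved in Appendix~\ref{app:pre}.

\begin{lemma}\label{lem:closed}
Let $X$ be an inclusion-minimal $L'$-closed set with root $r$ and $|X|\ge2$. There is a multiset $J$ of links from $L'[X]$ such that $(X,F[X]+J)$ is $2$-edge-connected and $|J|\le h(X\setminus\{r\})$. If every link of $L'[X]$ joins two terminals, we can also ensure $|J|\le h(X)-1$.
\end{lemma}

\begin{lemma}\label{lem:step}
There are a set $Y\subseteq V$ with $|Y|\ge2$ and $d_F(Y)\le1$, and a multiset $J$ of links from $L[Y]$ with $|J|\le h(Y)$, such that $(Y,F[Y]+J)$ is $2$-edge-connected and one of the following holds:
\begin{itemize}
\item[(i)] $2x(L[Y])\ge\max\{|J|,\ t-1\}$;
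\item[(ii)] $2x(L[Y])\ge|J|+\gamma$.
\end{itemize}
\end{lemma}

Applying Lemma~\ref{lem:step} repeatedly gives our first inequality.

\begin{theorem}\label{thm:pre}
We have $g\ge0$ and $\sigma\le\dfrac{3g}{\gamma}+\dfrac{4|x|}{t-1}$. Moreover, $g\ge\gamma$ if $2|x|<t-1$.
\end{theorem}

\begin{proof}
Apply Lemma~\ref{lem:step}, contract $Y$, and delete loops. Since $d_F(Y)\le1$, the remaining edges of $F$ form a forest, and the restriction of $x$ is feasible for the new instance. Repeat until one vertex is left. Let $(Y_i,J_i)$, $i=1,\dots,s$, be the pairs used, each viewed in its own instance.

The forest together with all the $J_i$ is $2$-edge-connected, so $\opt\le\sum_i|J_i|$ by Fact~\ref{fact:multi}. Every link lies in exactly one set $L[Y_i]$. Therefore
\[
g\ \ge\ \sum_{i=1}^s\bigl(2x(L[Y_i])-|J_i|\bigr),
\]
and every summand is nonnegative. At most $g/\gamma$ steps satisfy (ii), and at most $2|x|/(t-1)$ steps satisfy (i). If $2|x|<t-1$, the first step must satisfy (ii), and so $g\ge\gamma$.

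Step $i$ removes demand $h(Y_i)\ge|J_i|$ and creates one vertex of demand at most $2$. No other demand changes. Thus $2|x|-g=\opt\le h(V)+2s$, that is, $\sigma\le g+2s$. The bound on $\sigma$ follows from $s\le g/\gamma+2|x|/(t-1)$ and $\gamma\le1$.
\end{proof}

\section{Savings for solutions with small slack}\label{sec:gadgets}

We now return to the original instance.

\subsection{Completing a cyclic set}

Buying a cyclic set releases the payments of all vertices in its blocks, at the price of its overhead. The proof is in Appendix~\ref{app:complete}.

\begin{lemma}\label{lem:complete}
For every cyclic set $Z$, we have $g\ge h(B(Z))-|Z|-\omega(Z)$.
\end{lemma}

\subsection{Finding gadgets}

The next lemma finds a new gadget as long as few terminals have been used. The proof is in Appendix~\ref{app:gadget}.

\begin{lemma}\label{lem:gadget}
Let $U$ be a set of terminals. If $N\ge4$ and $N>384\,(\sigma+h(U))$, then there is a gadget $(Z,W)$ with $W\cap U=\emptyset$.
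\end{lemma}

Together, the two lemmas give our second inequality.

\begin{theorem}\label{thm:trees}
If $N\ge4$, then $N\le384\,(\sigma+9g)$.
\end{theorem}

\begin{proof}
Take a maximal family of gadgets $(Z_i,W_i)$ whose sets $W_i$ are pairwise disjoint. Let $Z=\bigcup_iZ_i$ and $U=\bigcup_iW_i$. By maximality and Lemma~\ref{lem:gadget}, $N\le384\,(\sigma+h(U))$. The set $Z$ is cyclic and $U\subseteq B(Z)$. So Lemma~\ref{lem:complete} and~\eqref{eq:subadd} give
\[
g\ \ge\ h(U)-|Z|-\omega(Z)\ \ge\ \sum_i\profit(Z_i,W_i)\ \ge\ \tfrac19\,h(U).\qedhere
\]
\end{proof}

\section{The integrality gap is below 2}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We show that $g\ge\eps|x|$ for $\eps=10^{-5}\gamma$. If $|x|<45$, Theorem~\ref{thm:pre} gives $g\ge\gamma\ge\eps|x|$. So assume $|x|\ge45$.

\smallskip\noindent\textbf{Few trees.}
Suppose $N-1\le|x|/15$. Choose $N-1$ links that extend $F$ to a spanning tree, and move them from $L$ to $F$. As $x\le1$, the restriction of $x$ to the other links is feasible for the new instance. By Fact~\ref{fact:nutov},
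\[
\opt\ \le\ N-1+\tfrac{28}{15}|x|\ \le\ \tfrac{29}{15}|x| .
\]

\smallskip\noindent\textbf{Many trees.}
Suppose $N-1>|x|/15$. Then $N\ge4$, and Theorems~\ref{thm:trees} and~\ref{thm:pre} give
\[
\frac{|x|}{5760}\ <\ \frac N{384}\ \le\ \sigma+9g\ \le\ \frac{12g}{\gamma}+\frac{4|x|}{t-1}.
\]
Since $\frac1{5760}-\frac4{t-1}>12\cdot10^{-5}$, we conclude that $g>10^{-5}\gamma\,|x|$.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

We have shown that the Cut LP of $2$-ECSS has integrality gap bounded away from $2$ for all weights in $\{0,1\}$. Our value of $\eps$ is less than $10^{-10^{11}}$. Nearly all of this loss comes from one pigeonhole argument in the proof of Lemma~\ref{lem:step}, so a better version of Theorem~\ref{thm:pre} is the first step toward a reasonable constant. Arbitrary weights need further ideas, because we use unit weights both in Fact~\ref{fact:multi} and whenever we charge a link to a unit of demand.

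The theorem does not extend to $k$-edge-connectivity for odd $k$. Take a cycle on $n$ vertices, and join consecutive vertices by $(k-1)/2$ zero-weight edges and one link. Giving each link the value $\frac12$ is feasible, while an integral solution can omit only one link. The gap therefore tends to $2$. We do not know whether the theorem extends to even $k\ge4$.

\newpage
\section*{Appendix}
\appendix

\section{Preprocessing (proofs of Lemmas~\ref{lem:closed} and~\ref{lem:step})}\label{app:pre}

The first statement of Lemma~\ref{lem:closed} is an instance of rooted connectivity with matroid constraints on the entering arcs, as studied by Frank~\cite{Frank}. We include a direct proof.

\begin{proof}[Proof of Lemma~\ref{lem:closed}]
Let $A$ contain two copies of the arc $(u,v)$ for every link $uv\in L'[X]$ and every terminal end $v\ne r$ of that link. For $R\subseteq X\setminus\{r\}$, let $n_v(R)$ be the number of arcs of $A$ with head $v$ and tail outside $R$, and put
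\[
\rho(R)=d_F(R)+\sum_{v\in R}\min\{h(v),\,n_v(R)\}.
\]
No vertex of $X\setminus\{r\}$ is exposed in $X$ or has a forest edge leaving $X$. Hence $d_F(R)$ counts only edges of $F[X]$, and $\rho(R)=b_{L'}(R)$. By the minimality of $X$,
\begin{equation}\label{eq:rho}
\rho(R)\ge2\qquad\text{for all }\emptyset\ne R\subseteq X\setminus\{r\}.
\end{equation}
Delete arcs from $A$ as long as~\eqref{eq:rho} remains true. We claim that each $v$ is then the head of at most $h(v)$ arcs.

Call $R$ \emph{tight} if $\rho(R)=2$. The function $d_F$ is submodular, and so is the contribution of each vertex $v$ to $\rho$. For $v\in R\cap R'$, this holds because $\min\{h(v),\cdot\}$ is concave, $n_v$ is nonincreasing, and
\begin{equation}\label{eq:modular}
n_v(R)+n_v(R')=n_v(R\cap R')+n_v(R\cup R').
\end{equation}
For $v$ in only one of the two sets, it holds because $n_v$ is nonincreasing. So if two tight sets intersect, then their intersection and union are tight, and each of these submodular inequalities is an equality.

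Fix $v$, and let $\mathcal R$ be the family of tight sets $R\ni v$ with $n_v(R)\le h(v)$. For $R,R'\in\mathcal R$, the equality for $v$ together with~\eqref{eq:modular} forces $n_v(R\cap R')\le h(v)$. Thus $\mathcal R$ is closed under intersection. No arc with head $v$ can be deleted, so each such arc enters some member of $\mathcal R$. All of them therefore enter the smallest member, which proves the claim.

Let $J$ be the multiset of links underlying $A$. Then $|J|\le h(X\setminus\{r\})$, and $(X,F[X]+J)$ is $2$-edge-connected by~\eqref{eq:rho}.

Now assume that every link of $L'[X]$ joins two terminals. If $r$ is a terminal, we already have $|J|\le h(X)-1$. Otherwise, take a cycle $C$ of $F[X]+J$ through $r$. Let $j$ be its number of links; $j\ge1$ because $F$ is a forest. None of these links ends at $r$, so they form a union of paths and have at least $j+1$ distinct ends. All these ends are terminals, so $h(V(C))\ge j+1$.

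Let $J'$ consist of the links of $C$ and the links underlying those arcs of $A$ whose head is not on $C$. In $F[X]+J'$, a cut that splits $V(C)$ contains two edges of $C$. Any other cut has a side that avoids $V(C)$, and it contains two edges by~\eqref{eq:rho}. Finally, $|J'|\le j+h(X)-h(V(C))\le h(X)-1$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:step}]
Let $L_0$ be the support of $x$, and let $S$ be an inclusion-minimal $L_0$-closed set with root $r$. Every terminal has a link in $L_0$, so $|S|\ge2$. Lemma~\ref{lem:closed} gives a multiset $J_S$ with $|J_S|\le h(S\setminus\{r\})$. Let
\[
\alpha=\sum_{u\in S:\ h(u)=0}x(\delta(u)\cap L[S]).
\]
All support links at a terminal of $S\setminus\{r\}$ lie in $L[S]$. Summing over the vertices of $S$ therefore gives
\begin{equation}\label{eq:S}
2x(L[S])\ \ge\ h(S\setminus\{r\})+\alpha .
\end{equation}
If $h(S)>t$, then $h(S\setminus\{r\})\ge t-1$, and $(S,J_S)$ satisfies (i). So assume $h(S)\le t$.

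\smallskip\noindent\textbf{Choosing a threshold.}
For distinct terminals $u,v\in S$, let $x_{uv}$ be the total value of the links between them. Together with $\alpha$, these are at most $\binom t2+1\le t^2$ numbers. Hence one of the intervals $(\theta^{j+1},\theta^j]$, $1\le j\le t^2+1$, contains none of them. Let $\beta=\theta^j$ for this $j$. Then $\beta\ge2\gamma$, and each of the numbers is either greater than $\beta$ or at most $\theta\beta$.

If $\alpha>\beta$, then $(S,J_S)$ satisfies (ii) by~\eqref{eq:S}. So assume $\alpha\le\theta\beta$. Call a link of $L_0[S]$ \emph{heavy} if it joins terminals $u,v$ with $x_{uv}>\beta$, and \emph{light} otherwise. The light links have total value at most $t^2\theta\beta=\beta/2<1$. In particular, every terminal of $S$ that is not exposed in $S$ has a heavy link.

\smallskip\noindent\textbf{Passing to a subset.}
If $S$ has an exposed leaf, call it $p$. Let $L'$ consist of the heavy links and the support links from $p$ to $V\setminus S$. Then $S$ is $L'$-closed, and every terminal of $S$ has a link in $L'$. Let $Y\subseteq S$ be an inclusion-minimal $L'$-closed set. We have $|Y|\ge2$, and all links of $L'[Y]$ are heavy. Lemma~\ref{lem:closed} gives a multiset $J$ for $Y$ with $|J|\le h(Y)-1$.

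From here on, exposure refers to $L'$. A terminal $v\in Y$ that is not exposed in $Y$ differs from $p$. So its support links lie in $L[S]$, and those that leave $Y$ are light.

If no terminal is exposed in $Y$, it follows that
\[
2x(L[Y])\ \ge\ h(Y)-\beta/2\ \ge\ |J|+\gamma .
\]
Otherwise, exactly one leaf $q$ is exposed in $Y$, and $d_F(Y)=0$. The set $Y\setminus\{q\}$ is not closed, and exactly one forest edge leaves it. So some terminal $v$ is exposed in $Y\setminus\{q\}$. Since $v$ is not exposed in $Y$, a heavy link joins $v$ to $q$. Thus $x(\delta(q)\cap L[Y])>\beta$, and
\[
2x(L[Y])\ \ge\ \bigl(h(Y)-1-\beta/2\bigr)+\beta\ \ge\ |J|+\gamma .
\]
In both cases $(Y,J)$ satisfies (ii).
\end{proof}

\section{Completing a cyclic set (proof of Lemma~\ref{lem:complete})}\label{app:complete}

Contract each block of $Z$ to a \emph{block vertex}. The remaining edges of $F$ form a forest $F'$ whose trees correspond to the components of $F+Z$. The restriction of $x$ is feasible for the contracted instance. Replace each edge by two opposite arcs, and fix any vertex $r$.

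Give cost $1$ to each link arc whose head is not a block vertex, and cost $0$ to all other arcs. The vector with value $1$ on forest arcs and $x_e$ on both arcs of each link $e$ lies in the polytope of Fact~\ref{fact:edmonds}. Its cost is
\[
\sum_{v\notin B(Z)}x(\delta(v))\ \le\ 2|x|-h(B(Z)).
\]
Hence there is a set $A$ of link arcs of at most this cost such that every nonempty set avoiding $r$ is entered by at least two arcs that are in $A$ or are forest arcs. Choose $A$ inclusion-minimal. Two arcs entering the same set come from different edges. So the links underlying $A$, together with $Z$, form a feasible solution. It remains to show that at most $\omega(Z)$ arcs of $A$ have a block vertex as their head.

Call a set avoiding $r$ \emph{tight} if exactly two of the arcs in $A$ and the forest arcs enter it. By submodularity, a nonempty intersection of tight sets is tight. By minimality, every arc of $A$ enters a tight set. So for each head $v$ of an arc of $A$, there is one tight set $R_v\ni v$ that is entered by all arcs of $A$ with head $v$. In particular, there are at most two such arcs.

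If there are two, then no forest arc enters $R_v$, so $R_v$ contains the whole tree of $F'$ that contains $v$. Suppose this happened for two vertices $v,v'$ of the same tree. Then the tight set $R_v\cap R_{v'}$ would contain both and would be entered by four arcs, which is impossible.

Thus each block vertex is the head of at most one arc of $A$, except that one vertex per tree of $F'$ may be the head of two. This gives at most $\omega(Z)$ arcs, and so
$\opt\le|Z|+2|x|-h(B(Z))+\omega(Z)$. \qed

\section{Finding a gadget (proof of Lemma~\ref{lem:gadget})}\label{app:gadget}

Let $\kappa=\sigma+h(U)$. We assume that $N\ge4$ and that no gadget $(Z,W)$ has $W\cap U=\emptyset$. We show that $N\le384\kappa$.

\subsection{The first decomposition}

Extend $x$ by the value $1$ on $F$. By Fact~\ref{fact:seymour}, this vector is a sum of cycles $C$ with weights $\lambda_C>0$. A cycle with $\ell$ links has $2\ell$ \emph{link ends}, and we give each of them the weight $\lambda_C$. The total weight of all link ends is $2|x|$. We declare some of them \emph{regular}.
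\begin{itemize}
\item Let $v\notin U$ be a leaf. The cycles that contain its forest edge have total weight $1$, and each has exactly one link end at $v$. These ends are regular.
\item Let $v\notin U$ be an isolated vertex. The cycles through $v$ have total weight $x(\delta(v))/2\ge1$. Select some of them with total weight exactly $1$, splitting a cycle into two copies if necessary. Both link ends at $v$ of each selected cycle are regular.
\end{itemize}
The regular ends have total weight $h(V)-h(U)$, so the irregular ends have total weight $\kappa$.

Consider a cycle with $\ell$ links and $i$ irregular ends. Let $Z$ be its set of links, and let $W$ be the set of terminals at which it has regular ends. Then $h(W)=2\ell-i$ and $\profit(Z,W)=\ell-i-2$. Suppose that $\ell\ge3$ and $i\le\ell/6$. If $\ell\le5$, then $i=0$ and the profit is $\ell-2\ge\ell/3$. If $\ell\ge6$, the profit is at least $5\ell/6-2\ge\ell/2$. In both cases $(Z,W)$ is a gadget that avoids $U$, contrary to our assumption.

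Call a cycle \emph{good} if $i=0$, and \emph{bad} otherwise. We have shown that good cycles have at most two links and that bad cycles satisfy $\ell\le6i$. Hence
\begin{equation}\label{eq:badmass}
\sum_{C\text{ bad}}\lambda_C\,|C\cap L|\ \le\ 6\kappa .
\end{equation}
For a tree $K$, let $\bad(K)=\sum_{C\text{ bad}}\lambda_C\,|C\cap\delta(K)|$. By~\eqref{eq:badmass}, $\sum_K\bad(K)\le12\kappa$.

\subsection{Couplings and ports}

A good cycle that visits more than one tree has exactly two links, and both join the same two trees. We call it a \emph{coupling} of these trees, and we call the trees \emph{partners}. The \emph{port} of the coupling in one of its trees $K$ is the set of vertices of $K$ at which its links end. Both ends are regular. So the port is either an isolated vertex or a pair of distinct leaves; it has demand $2$ and avoids $U$.

\begin{claim}\label{cl:port}
If a tree $K$ has at least two partners, then all couplings at $K$ have the same port in $K$, and their total weight is at most $1$.
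\end{claim}

\begin{proof}
Take two couplings at $K$ with different partners, and suppose that their ports in $K$ differ. Let $Z$ be their four links, and let $W$ be the union of their four ports. If the two ports in $K$ are disjoint, then $h(W)=8$. Also $\omega(Z)\le3$, since there are at most two blocks and both meet $K$. If the two ports share a leaf, then $h(W)=7$ and $\omega(Z)=2$. In both cases the profit is at least $1$, so $(Z,W)$ is a gadget that avoids $U$. This is a contradiction.

Two couplings with the same partner can each be compared with a coupling to another partner, so they too have the same port. All couplings at $K$ thus have a regular end at a common terminal, and such cycles have total weight at most $1$.
\end{proof}

\subsection{The second decomposition}

For trees $K$ and $K'$, let $w(K,K')$ be twice the total weight of their couplings. This is the value that good cycles contribute to the links between $K$ and $K'$. We define a weighted multigraph $Q$ whose nodes are the trees. It has three kinds of edges.
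\begin{itemize}
\item Each pair of partners $K,K'$ is joined by a \emph{good edge} of weight $\min\{1,w(K,K')\}$.
\item If $w(K,K')>1$, the pair is also joined by a \emph{bad edge} of weight $\min\{1,w(K,K')-1\}$.
\item Each link $e$ between different trees gives a \emph{bad edge} of weight $\sum_{C\text{ bad},\,C\ni e}\lambda_C$.
\end{itemize}
All weights are at most $1$, and no two good edges are parallel. Every cut of $Q$ has weight at least $2$. Indeed, either it separates a pair with $w(K,K')>2$, which alone contributes $2$, or its weight equals the $x$-value of a cut of $G$ without forest edges. In particular, the total weight of $Q$ is at least $N$.

\begin{claim}\label{cl:bad}
The bad edges of $Q$ have total weight at most $12\kappa$.
\end{claim}

\begin{proof}
By~\eqref{eq:badmass}, the edges of the third kind have total weight at most $6\kappa$. By Claim~\ref{cl:port}, the edges of the second kind form a matching. Consider one of them, with ends $K,K'$ and weight $u$.

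The couplings of $K$ with trees other than $K'$ contribute at most $1-u$ to $x(\delta(K))$. This is clear if $K'$ is the only partner of $K$. Otherwise, Claim~\ref{cl:port} bounds the contribution by $2-w(K,K')=1-u$. The same bound holds for $K'$. Since $N\ge4$, the set $K\cup K'$ defines a cut, and so
\[
2\ \le\ x(\delta(K\cup K'))\ \le\ 2(1-u)+\bad(K)+\bad(K').
\]
Thus $u\le\frac12(\bad(K)+\bad(K'))$. Summing over the matching gives at most $6\kappa$.
\end{proof}

We now turn cycles of $Q$ into cycles of $G$. Let $D$ be a cycle of $Q$ of length $\ell\ge3$. Call a node of $D$ \emph{inner} if both edges of $D$ at this node are good. An inner node has at least two partners, so by Claim~\ref{cl:port} it has a unique port.

\begin{claim}\label{cl:lift}
If $D$ has a bad edge, then $G$ has a cycle with $\ell$ links that contains the ports of all inner nodes. If all edges of $D$ are good, fix a node $K_0$ of $D$ and a vertex $p$ of its port. Then $G$ has a cycle with $\ell$ links that contains $p$ and the ports of all other nodes of $D$.
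\end{claim}

\begin{proof}
We choose one link for each edge of $D$. For a bad edge, take any link between the two trees. For each good edge, fix a coupling of the two trees.

Traverse each maximal path of good edges, starting with either link of its first coupling. If all edges are good, traverse $D$ once from $K_0$ instead, starting with a link at $p$. On reaching an inner node, the last chosen link ends in its port. If the port is a pair of leaves, the next coupling has one link at each of them, and we choose the link at the other leaf. If the port is an isolated vertex, we choose either link.

Finally, in each tree on $D$, join the ends of the two chosen links by the path in that tree. The trees are distinct, so the result is a cycle, and it contains the required vertices.
\end{proof}

\begin{claim}\label{cl:cycles}
The graph $Q$ has the following properties.
\begin{itemize}
\item[(a)] A cycle of length $\ell$ with $j\ge1$ bad edges satisfies $\ell<8j$.
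\item[(b)] Every cycle of good edges is a triangle.
\item[(c)] Distinct triangles of good edges have no node in common.
\end{itemize}
\end{claim}

\begin{proof}
In each case, a violation yields a gadget that avoids $U$. We take $Z$ to be the links given by Claim~\ref{cl:lift}, and $W$ to be the port vertices which that claim guarantees.

(a) Suppose $\ell\ge8j$. There are at least $\ell-2j$ inner nodes, so $2\ell-4j\le h(W)\le2\ell$. The profit is at least $\ell-4j-2\ge\ell/2-2\ge\ell/4\ge h(W)/8$.

(b) Good edges are not parallel, so suppose the cycle has length $\ell\ge4$. Then $2\ell-1\le h(W)\le2\ell$, and the profit is at least $\ell-3\ge\ell/4\ge h(W)/8$.

(c) Two such triangles with two common nodes contain a cycle of four good edges, contradicting (b). If they have exactly one common node $K_0$, apply Claim~\ref{cl:lift} to both, with the same vertex $p$. The two resulting cycles meet in $p$. So $|Z|=6$ and $\omega(Z)=2$, while $h(W)\ge9$. The profit is $h(W)-8\ge h(W)/9$.
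\end{proof}

\subsection{Counting}

By Fact~\ref{fact:seymour}, the weight vector of $Q$ is a nonnegative combination of cycles. By Claims~\ref{cl:bad} and~\ref{cl:cycles}(a), the cycles that contain a bad edge contribute at most $8\cdot12\kappa=96\kappa$ to the total weight of $Q$. By Claim~\ref{cl:cycles}(b), all other cycles are triangles of good edges.

Let $q$ be the number of triangles of good edges in $Q$. Their edges have total weight at most $3q$. Since $N\ge4$, the node set of each such triangle defines a cut of weight at least $2$. By Claim~\ref{cl:cycles}(c), only cycles with a bad edge cross this cut, and each edge of $Q$ lies in at most two of these cuts. Hence $2q\le2\cdot96\kappa$. The total weight of $Q$ is at least $N$, so
\[
N\ \le\ 3q+96\kappa\ \le\ 384\kappa .
\]
This proves Lemma~\ref{lem:gadget}. \qed

\end{document}
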